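\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[left=3cm,right=3cm,bottom=2.8cm,top=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\X{\mathcal{X}}
\def\CC{\mathcal{C}}
\def\gt{\widetilde{\gamma}}
\def\Spec{\operatorname{Spec}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\ps}[1]{[\![#1]\!]}

\title[The embedded Nash problem for surfaces]{A short solution of the embedded Nash problem for surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

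\begin{document}

\begin{abstract}
We give a short proof of de la Bodega's description of the irreducible components of the contact loci of a curve in a possibly singular surface. The proof also shows that these components are disjoint, as he conjectured.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be an effective Cartier divisor on a complex algebraic surface $X$ which is smooth outside $C$, and let $o$ be a closed point of $C$. The arcs that start at $o$ and meet $C$ with a given multiplicity $m$ form the contact locus $\X_m$. A sufficiently fine embedded resolution cuts $\X_m$ into irreducible strata indexed by exceptional curves. The \emph{embedded Nash problem} asks which strata are dense in an irreducible component. It goes back to Ein, Lazarsfeld and Musta\c{t}\u{a} \cite[Remark 2.8]{ELM}, who worked in smooth varieties of any dimension.

On a smooth surface, the answer was found in \cite[Theorem 1.22]{BdlB} for a branch and in \cite{BL} for a reduced curve. De la Bodega \cite[Theorem 3.4]{dlB} then treated arbitrary $X$, and his is the only earlier proof we know in that generality. To exclude an adjacency between strata he follows \cite{FdB} and \cite{BdlB}. He obtains a wedge from Reguera's curve selection lemma \cite{Re}, replaces it by a complex wedge, and makes it convergent by nested Artin approximation. The contradiction comes from the action of the monodromy on the fundamental groupoid of A'Campo's model of the Milnor fiber. He also predicted that there should be an algebraic proof in the style of de Fernex and Docampo \cite{FD}.

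We prove the full result, Theorem \ref{main} below, without any of the tools in that chain. Two observations replace them. First, since $X-C$ is smooth, Newton's method lifts families of jets with constant contact order to families of arcs. Curve selection in a noetherian jet scheme therefore suffices to produce a formal wedge. Second, pulling back logarithmic $2$-forms along this wedge and computing one intersection number shows that strata can only be adjacent along a twig of the resolution graph. The adjacencies along a twig are then realized by an explicit deformation. Our wedge exists as soon as one stratum \emph{meets} the closure of another, so the same argument shows that the components of $\X_m$ are disjoint. This is \cite[Conjecture 3.13]{dlB}; see Corollary \ref{disjoint}.

The ingredients have well-known origins. Wedges are due to Lejeune-Jalabert \cite{LJ}, and curve selection in jet schemes is used in \cite{PS} and \cite[Lemma 2.5]{BBLN}. Lemma \ref{newton} is an easy case of the lifting results of Tougeron and Elkik, see \cite{El}. The idea of testing a resolved wedge against a nef canonical divisor comes from \cite{FD}. The closest precedent for our argument is its logarithmic version \cite[Theorem 1.13]{BdlB}, which shows that dlt valuations give components when $X$ is smooth and $C$ is reduced; compare also the extension theorem of Liu and Tong \cite[Corollary 3.8]{LT}. The nef divisor we use is constructed from Fujita's bark \cite{Fu}. Finally, treating twigs torically is the strategy of \cite{dlB}, where it is carried out with Ishii's criterion for inclusions between maximal divisorial sets.

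\section{The embedded Nash problem}

Throughout, $X$ is an integral separated surface of finite type over $\C$, not necessarily normal, $C$ is an effective Cartier divisor with $X-C$ smooth, $o\in C$ is a closed point, and $m\geq1$. All questions are local at $o$, so we take $X$ affine and $C=\operatorname{div}f$.

\subsection{Arcs and wedges}
We write $\L(X)$ for the arc space, $\L_\ell(X)$ for the $\ell$-jet scheme, and $\tau_\ell\colon\L(X)\to\L_\ell(X)$ for the truncation. The jet schemes are of finite type. A point of $\L(X)$ is represented by a \textbf{$K$-arc} $\gamma\colon\Spec K\ps{t}\to X$, for some field extension $K/\C$. The images of the closed and generic points are denoted by $\gamma(0)$ and $\gamma(\eta)$. A \textbf{$K$-wedge} is a $\C$-morphism $\alpha\colon\Spec K\ps{s,t}\to X$. Its \textbf{special arc} is obtained by setting $s=0$, and its \textbf{generic arc} by regarding $\alpha$ as a $K(\!(s)\!)$-arc.

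\subsection{Contact loci}\label{S-contact}
The \textbf{$m$-contact locus} is
\[
\X_m=\X_m(X,C,o)\coloneqq\{\gamma\in\L(X)\mid \gamma(0)=o,\ \operatorname{ord}_t\gamma^*f=m\}.
\]
Bars will denote closures in $\X_m$.

Fix an \textbf{embedded resolution} $h\colon Y\to X$. This is a proper morphism from a smooth surface, birational and an isomorphism over $X-C$, such that $D\coloneqq h^{-1}(C)_{\mathrm{red}}$ and $h^{-1}(o)_{\mathrm{red}}$ are simple normal crossing divisors. Let $\CC\supseteq\CC_o$ be their sets of components, and write $h^*C=\sum_{E\in\CC}N_EE$. Let $E^\circ$ be the set of points of $E$ lying on no other component of $D$. An \textbf{$m$-divisor} is a curve $E\in\CC_o$ with $N_E\mid m$. We assume that $h$ is \textbf{$m$-separating}: $N_E+N_{E'}>m$ whenever two different curves $E,E'\in\CC$ meet.

Each $\gamma\in\X_m$ has a unique lift $\gt$ to $Y$, and the separating condition prevents $\gt(0)$ from being a node of $D$. Thus
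\begin{equation}\label{strata}
\X_m=\bigsqcup_{E\text{ an $m$-divisor}}\X_{m,E},\qquad \X_{m,E}\coloneqq\{\gamma\in\X_m\mid\gt(0)\in E^\circ\}.
\end{equation}
The stratum $\X_{m,E}$ is the image of the locus of arcs in $Y$ based in $E^\circ$ with contact order $m/N_E$ along $E$. Local coordinates show that this locus is the limit of a tower of affine bundles over a $\C^*$-bundle on $E^\circ$. Hence $\X_{m,E}$ is irreducible, it contains a generic point, and its $\C$-arcs are dense in it.

\subsection{An algebraic necessary condition for adjacencies}

\begin{proposition}\label{wedge}
Let $E\neq E'$ be $m$-divisors such that $\X_{m,E}$ meets $\overline{\X_{m,E'}}$. Then, for some algebraically closed field $K$, there is a $K$-wedge $\alpha$ with special arc in $\X_{m,E}$ and generic arc in $\X_{m,E'}$, such that $\alpha^*f$ is $t^m$ times a unit.
\end{proposition}

The proof needs two lemmas: strata are detected by jets, and families of jets lift.

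\begin{lemma}\label{jets}
Let $\gamma\in\X_{m,E}$. For all large $\ell$, every $\delta\in\L(X)$ with $\tau_\ell(\delta)=\tau_\ell(\gamma)$ lies in $\X_{m,E}$.
\end{lemma}
\begin{proof}
Let $U\subseteq Y$ be an affine neighborhood of $\gt(0)$. Since $h$ is an isomorphism over $\gamma(\eta)$, the algebra $\O(U)$ has finitely many generators of the form $a_i/b_i$, with $a_i,b_i\in\O(X)$ and $\gamma^*b_i\neq0$. Take $\ell\geq m$ with $\ell\geq\operatorname{ord}_t\gamma^*b_i$ for all $i$. Represent $\gamma$ and $\delta$ over a common field so that they agree modulo $t^{\ell+1}$. Then $\delta^*f$ has order $m$, and $\delta^*a_i/\delta^*b_i$ is a power series with the same constant term as $\gamma^*a_i/\gamma^*b_i$. So $\delta$ lifts to an arc in $U$ based at $\gt(0)$.
\end{proof}

\begin{lemma}\label{newton}
There is an integer $c\geq0$ with the following property. Let $\Lambda$ be a $\C$-algebra and $\ell\geq m$. Every $\Lambda[t]/(t^{\ell+c+1})$-point of $X$ at which $f$ is $t^m$ times a unit agrees modulo $t^{\ell+1}$ with a $\Lambda\ps{t}$-point of $X$.
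\end{lemma}
\begin{proof}
Write $\O(X)=\C[z]/I$, with $z=(z_1,\dots,z_d)$ and $I=(g_1,\dots,g_r)$, and lift $f$ to $\C[z]$. As $X-C$ is smooth, the surjection of $\C$-algebras $(\C[z]/I^2)_f\to(\C[z]/I)_f$ has a section. Let $\Phi_i\in\C[z]_f$ represent the image of $z_i$ under this section, and put $\Phi=(\Phi_1,\dots,\Phi_d)$. For some $e\geq0$ and all $i,j$ we then have
\[
f^e\cdot(\Phi_i-z_i)\in I,\qquad f^e\cdot g_j(\Phi)\in I^2.
\]
Set $c=em$. Suppose that $a\in\Lambda\ps{t}^d$ is such that $f(a)$ is $t^m$ times a unit and all $g_j(a)$ vanish modulo $t^n$, where $n>c+m$. Evaluating at $a$ gives
\[
\Phi(a)\equiv a \pmod{t^{n-c}},\qquad g_j(\Phi(a))\equiv0\pmod{t^{2n-c}}.
\]
Since $n-c>m$, the point $\Phi(a)$ satisfies the same hypotheses with $2n-c>n$ in place of $n$. Hence the iterates of $\Phi$ converge $t$-adically to a point of $X(\Lambda\ps{t})$ congruent to $a$ modulo $t^{n-c}$. Now take $n=\ell+c+1$, and let $a$ be any lift of the coordinates of the given point.
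\end{proof}

\begin{proof}[Proof of Proposition \ref{wedge}]
Pick $\gamma\in\X_{m,E}\cap\overline{\X_{m,E'}}$, and let $\gamma'$ be the generic point of $\X_{m,E'}$. Choose $\ell\geq m$ so that Lemma \ref{jets} applies to both arcs. The point $\tau_{\ell+c}(\gamma')$ specializes to $\tau_{\ell+c}(\gamma)$ in the noetherian scheme $\L_{\ell+c}(X)$. So there are a discrete valuation ring $\Lambda$ and a morphism $\Spec\Lambda\to\L_{\ell+c}(X)$ sending the generic and closed points to these two jets \cite[Tag 054F]{St}. By Cohen's structure theorem we may enlarge $\Lambda$ to $K\ps{s}$, with $K$ an algebraically closed extension of $\C$.

This morphism is a $\Lambda[t]/(t^{\ell+c+1})$-point of $X$. At this point $f$ is $t^m$ times a unit, because $f$ has order $m$ on both jets. Lemma \ref{newton} gives a wedge with the same property, whose special and generic arcs have the $\ell$-jets of $\gamma$ and $\gamma'$. They lie in the required strata by Lemma \ref{jets}.
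\end{proof}

\section{The components of the contact locus}

For $E\in\CC_o$, let $g_E$ be its genus and let $v_E\coloneqq\#(E-E^\circ)$ be its \textbf{valence}. A \textbf{leaf} is a curve in $\CC_o$ of valence one. Recall that the curves contracted to a point by a proper birational morphism from a regular surface have negative definite intersection matrix \cite[Lemma 14.1]{Li}. Since $h^*C\cdot E=0$ for all $E\in\CC_o$, it follows that
\begin{equation}\label{escape}
\text{no connected component of $D$ is contained in $h^{-1}(o)$.}
\end{equation}

The \textbf{twig} of a rational leaf $L$ is the maximal chain $T=E_1+\dots+E_n$ of rational curves in $\CC_o$ such that $E_1=L$ and $E_2,\dots,E_n$ have valence two. It is attached to the rest of $D$ at a single point, where $E_n$ meets a curve $E_{n+1}\in\CC$, its \textbf{root}. By maximality and \eqref{escape}, a root is never a rational curve in $\CC_o$ of valence at most two. In particular, a root is not a component of any twig, and different twigs are disjoint.

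Put $N_0=0$, $N_i=N_{E_i}$ and $b_i=-E_i^2$. The equations $h^*C\cdot E_i=0$ read
\begin{equation}\label{recursion}
N_{i+1}=b_iN_i-N_{i-1}\qquad(1\leq i\leq n),
\end{equation}
so $N_L$ divides $N_1,\dots,N_{n+1}$. We call the twig \textbf{trivial} if $N_{n+1}=N_L$.

For a rational leaf $L$, let $\CC_L\coloneqq\{E_1,\dots,E_{n+1}\}\cap\CC_o$, ordered by the index. For a leaf of positive genus, let $\CC_L\coloneqq\{L\}$. These are the ordered sets of \cite[\S3]{dlB}. Let $\CC_{L,m}$ consist of the $m$-divisors in $\CC_L$. It is nonempty exactly when $L$ is an $m$-divisor. We then call $L$ an \textbf{$m$-leaf} and write $E_{L,m}\coloneqq\max\CC_{L,m}$.

\begin{definition}
Following \cite{dlB}, we call $h$ \textbf{admissible} if each $E\in\CC$ with $\#(E-E^\circ)\geq3$ meets at least three curves $E'\in\CC$ with $N_E\nmid N_{E'}$. We call $h$ \textbf{weakly admissible} if, for each rational $E\in\CC_o$ with $v_E\geq3$, there are at least three points of $E-E^\circ$ at which no trivial twig is attached.
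\end{definition}

The multiplicity of the root of a trivial twig divides all multiplicities on the twig. So admissible resolutions are weakly admissible.

\begin{theorem}\label{main}
Let $h$ be an $m$-separating embedded resolution of $(X,C,o)$ which is admissible, or just weakly admissible. Then the irreducible components of $\X_m(X,C,o)$ are
\begin{enumerate}
\item the sets $\overline{\X_{m,E_{L,m}}}$, where $L$ is an $m$-leaf, and
\item the sets $\overline{\X_{m,E}}$, where $E$ is an $m$-divisor belonging to no $\CC_{L,m}$.
\end{enumerate}
Moreover, different components are disjoint.
\end{theorem}

As in \cite{dlB}, the work consists in constructing some adjacencies (Theorem \ref{allowed}) and excluding others (Theorem \ref{forbidden}). We first explain how the two statements combine.

\begin{proof}[Proof of Theorem \ref{main}]
For an $m$-divisor $E$, put $E^+\coloneqq E_{L,m}$ if $E$ is a component of the twig of $L$, and $E^+\coloneqq E$ if it is a component of no twig. A component of a twig belongs to exactly one $\CC_L$, and any other curve can belong to a set $\CC_L$ only as its maximum. Hence $E^+=E_{L,m}$ for all $E\in\CC_{L,m}$, and the divisors listed in (1) and (2) are those $E'$ with $(E')^+=E'$. For such a divisor,
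\[
\overline{\X_{m,E'}}=\bigsqcup_{E^+=E'}\X_{m,E}.
\]
Indeed, Theorem \ref{allowed} gives $\supseteq$, and Theorem \ref{forbidden} gives $\subseteq$. By \eqref{strata}, these finitely many closed irreducible sets partition $\X_m$.
\end{proof}

\subsection{Allowed adjacencies}

\begin{theorem}\label{allowed}
If $E\leq E'$ in $\CC_{L,m}$, then $\X_{m,E}\subseteq\overline{\X_{m,E'}}$.
\end{theorem}

There is nothing to prove unless $L$ is rational. Let $T=E_1+\dots+E_n$ be its twig. We recall the Hirzebruch--Jung description of a neighborhood of $T$. Define $u_i=(p_i,q_i)\in\Z^2$ by
\[
u_0=(0,1),\qquad u_1=(1,0),\qquad u_{i+1}=b_iu_i-u_{i-1}\quad(1\leq i\leq n).
\]
Then $p_i=N_i/N_1$ by \eqref{recursion}, and $p_{i+1}q_i-p_iq_{i+1}=1$ by induction. So the slopes $q_i/p_i$ strictly decrease, and the cones $\langle u_i,u_{i+1}\rangle$ form a regular subdivision of the strictly convex cone $\langle u_0,u_{n+1}\rangle$. Let $W\to W_0$ be the corresponding toric resolution, let $x,y$ be the coordinates of the torus, and let $G_i\subset W$ be the invariant curve given by $u_i$. The chain $G_1+\dots+G_n$ is the fiber over the fixed point $0\in W_0$.

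\begin{lemma}\label{toric}
Let $E_0\subset Y$ be a small disc transverse to $E_1$ at a point of $E_1^\circ$. There are an analytic neighborhood $V$ of $T$ and an isomorphism $\varphi$ from $V$ onto a neighborhood of $G_1+\dots+G_n$ in $W$, such that $\varphi^*G_i=E_i\cap V$ for $0\leq i\leq n+1$.
\end{lemma}
\begin{proof}
Successively contracting $(-1)$-curves turns $T$ into a point or a Hirzebruch--Jung string. Hence $T$ contracts to a smooth point or a rational singularity \cite[\S III.3]{BHPV}. By the exponential sequence, a line bundle of degree zero on $E_1,\dots,E_n$ is therefore trivial near $T$. So on a small neighborhood $V$ there are meromorphic functions $x,y$ with divisors $\sum_{i=0}^{n+1}p_iE_i$ and $\sum_{i=0}^{n+1}q_iE_i$.

On $V-\bigcup_{j\neq i,i+1}E_j$, the two monomials in $x,y$ dual to the basis $u_i,u_{i+1}$ have divisors $E_i$ and $E_{i+1}$. Thus $(x,y)$ defines a holomorphic map $\varphi\colon V\to W$ with $\varphi^*G_i=E_i\cap V$. For $1\leq i\leq n$, the map $E_i\to G_i$ has degree $E_i\cdot\varphi^*G_{i+1}=1$. Together with $\varphi^*G_i=E_i$, this shows that $\varphi$ is injective on $T$ and a local isomorphism along $T$. As $T$ is compact, $\varphi$ is an open embedding after shrinking $V$.
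\end{proof}

\begin{proof}[Proof of Theorem \ref{allowed}]
Let $E=E_i$ and $E'=E_j$ with $i<j$. By \S\ref{S-contact}, it is enough to treat a $\C$-arc $\gamma\in\X_{m,E_i}$. Choose $E_0$ not passing through $\gt(0)$, and write $\varphi\circ\gt=(x(t),y(t))$. The orders of these Laurent series are
\[
\frac{m}{N_i}u_i=\Big(\frac{m}{N_1},k_i\Big),\qquad k_i\coloneqq\frac{m}{N_1}\cdot\frac{q_i}{p_i}.
\]
The number $k_j$ defined in the same way is an integer, since $N_j\mid m$, and $k_j<k_i$. For $s\in\C$ put
\[
\gamma_s\coloneqq\big(x(t),\ y(t)+st^{k_j}\big).
\]
If $s\neq0$, the orders are $\frac{m}{N_j}u_j$. So $\gamma_s$ is an arc in $W$, based in the open orbit of $G_j$, with contact order $m/N_j$ along $G_j$.

The monomials $x^ay^b$ spanning $\O(W_0)$ satisfy $b\geq0$ and $ap_j+bq_j\geq0$, so their values on $\gamma_s$ lie in $\C[s]\ps{t}$. Hence, as an arc in $W_0$, each coefficient of $\gamma_s$ is a polynomial in $s$. Since $W_0$ is normal, $h\circ\varphi^{-1}$ descends to a holomorphic germ $\psi\colon(W_0,0)\to(X,o)$. For small $s$ we obtain arcs $\psi\circ\gamma_s$ in $X$ whose coefficients are continuous in $s$. They lie in $\X_{m,E_j}$ for $s\neq0$, and $\psi\circ\gamma_0=\gamma$. So every regular function on $\L(X)$ vanishing on $\X_{m,E_j}$ vanishes at $\gamma$.
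\end{proof}

\subsection{Forbidden adjacencies}

In this subsection $h$ is weakly admissible.

\begin{theorem}\label{forbidden}
Let $E\neq E'$ be $m$-divisors such that $\X_{m,E}$ meets $\overline{\X_{m,E'}}$. Then $E$ is a component of the twig of a leaf $L$, and $E'\in\CC_{L,m}$.
\end{theorem}

The hypothesis on $h$ enters only through the next lemma.

\begin{lemma}\label{nef}
There is an effective $\Q$-divisor $B$, supported on the twigs, such that $P\coloneqq K_Y+D-B$ satisfies $P\cdot E\geq0$ for all $E\in\CC_o$.
\end{lemma}
\begin{proof}
By adjunction, $(K_Y+D)\cdot E=2g_E-2+v_E$. For a twig $T=E_1+\dots+E_n$, let $B_T$ be its bark: the $\Q$-divisor supported on $T$ with $B_T\cdot E_1=-1$ and $B_T\cdot E_i=0$ for $2\leq i\leq n$. It exists and is effective by negative definiteness. From $B_T\cdot h^*C=0$ we get $B_T\cdot E_{n+1}=N_1/N_{n+1}$.

Put $B=\sum_TB_T$. Then $P\cdot E=0$ if $E$ is a component of a twig. For any other $E\in\CC_o$,
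\[
P\cdot E=2g_E-2+\sum_{p\in E-E^\circ}c_p,
\]
where $c_p=1-N_L/N_E$ if the twig of a leaf $L$ is attached at $p$, and $c_p=1$ otherwise. Since $N_L\mid N_E$, we have $c_p=0$ at a trivial twig and $c_p\geq\frac12$ at all other points. By \eqref{escape}, some $c_p$ equals $1$.

If $g_E\geq1$, we are done. If $g_E=0$, then $E$ is not a leaf, so $v_E\geq2$. For $v_E=2$ the curve $E$ is not a root, and $P\cdot E=0$. For $v_E\geq3$, weak admissibility gives $\sum c_p\geq1+\frac12+\frac12=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forbidden}]
Let $\alpha\colon S=\Spec K\ps{s,t}\to X$ be the wedge of Proposition \ref{wedge}. We extend the scalars of $X$ and $Y$ to $K$ without changing notation. Since $\alpha^*f\neq0$, the wedge lifts to a rational map $S\dashrightarrow Y$. By elimination of indeterminacies \cite[Theorem 26.1]{Li}, there is a composition of point blow-ups $\sigma\colon S'\to S$ on which it becomes a morphism $\beta\colon S'\to Y$. As $\alpha^*f$ is $t^m$ times a unit, $D'\coloneqq\beta^{-1}(D)_{\mathrm{red}}$ is the reduced total transform of $\{t=0\}$, a simple normal crossing divisor.

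\medskip
\noindent\emph{Claim. If $F$ is a $\sigma$-exceptional curve and $\beta(F)$ is a curve, then $\beta(F)$ is a component of a twig.}
\medskip

Suppose not. On $S'$ we use continuous differentials, so $dg=g_s\,ds+g_t\,dt$ for $g\in K\ps{s,t}$, and forms are computed in local coordinates as usual. Let $A$ be the divisor of $ds\wedge\frac{dt}{t}$ as a section of the line bundle $\Omega^2_{S'}(D')$. It is $\sigma$-exceptional. The coefficient of $F$ in $A$ is positive, because
\[
ds\wedge\frac{dt}{t}=s\cdot\frac{ds}{s}\wedge\frac{dt}{t},
\]
where $s$ vanishes on $F$ and $\frac{ds}{s}\wedge\frac{dt}{t}$ has at most a simple pole along $F$.

Local equations of the components of $D$ pull back to monomials in those of $D'$, up to units. So pulling back forms gives a map of line bundles $\beta^*(\Omega_Y^2(D))\to\Omega^2_{S'}(D')$. Take coordinates $(u,v)$ at a general point of $F$ and $(x,y)$ at its image, with $F=\{u=0\}$ and $\beta(F)=\{x=0\}$. Then $\beta^*x$ is $u^e$ times a unit for some $e\geq1$, and
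\[
\beta^*\Big(\frac{dx}{x}\wedge dy\Big)=\Big(e\,\frac{\partial\beta^*y}{\partial v}+O(u)\Big)\frac{du}{u}\wedge dv.
\]
The coefficient is not identically zero on $F$, as $\beta|_F$ is nonconstant and the characteristic is zero. Thus the map vanishes along an effective divisor $R$ not containing $F$. With the notation of Lemma \ref{nef},
\[
A\sim\beta^*(K_Y+D)+R=\beta^*P+M,\qquad M\coloneqq\beta^*B+R\geq0.
\]
Since $\beta(F)$ is not a component of a twig, $M$ does not contain $F$.

Write $A-M=A'-M'$, with $A'$ and $M'$ effective and without common components. Then $A'$ is $\sigma$-exceptional, and it is nonzero because it contains $F$. The map $\beta$ sends its support into $h^{-1}(o)$. So Lemma \ref{nef}, the projection formula and negative definiteness give
\[
0\leq\beta^*P\cdot A'=(A')^2-M'\cdot A'<0.
\]
This contradiction proves the claim.

\medskip
Now consider the connected closed set $\Gamma\coloneqq\beta(\sigma^{-1}(0))\subseteq h^{-1}(o)$. The restriction of $\beta$ to the strict transform of $\{s=0\}$ is the lift of the special arc, so $\Gamma$ meets $E^\circ$. The lift of the generic arc is based at the image of the generic point of $\{t=0\}$. Hence $\beta$ maps the strict transform of $\{t=0\}$ into $E'$, and $\Gamma$ meets $E'$.

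Since $E^\circ\cap E'=\emptyset$, the set $\Gamma$ is not a point, so it is a connected union of curves $\beta(F)$. By the claim and the disjointness of the twigs, it lies in the twig $T$ of a single leaf $L$. As $T$ meets $E^\circ$, the curve $E$ is a component of $T$. As $T$ meets $E'$, the $m$-divisor $E'$ is a component of $T$ or its root.
\end{proof}

\subsection{Comparison with the smooth case}

For a branch in a smooth surface, the disjointness of the components is part of \cite[Theorem 1.22]{BdlB}. To deduce it in general we need a resolution to which Theorem \ref{main} applies, and an admissible one need not exist. For instance, let $X$ be the cone over the twisted cubic and $C$ a general hyperplane section through the vertex. The exceptional curve of the minimal resolution has $N_E=1$, and its valence is at least three on every embedded resolution. Weak admissibility, however, can always be arranged.

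\begin{corollary}\label{disjoint}
For every $(X,C,o)$ as in Section 2 and every $m\geq1$, the irreducible components of $\X_m(X,C,o)$ are pairwise disjoint.
\end{corollary}
\begin{proof}
Among all embedded resolutions, $m$-separating or not, choose one with $\#\CC_o$ minimal. A twig with root in $\CC_o$ contains no $(-1)$-curve, since contracting it would give a smaller embedded resolution. Thus all $b_i\geq2$ on such a twig, so $N_1<\dots<N_{n+1}$ by \eqref{recursion}, and the twig is not trivial. Hence the resolution is weakly admissible.

Blowing up a node of $D$ inserts a rational curve of valence two and changes neither the leaves nor their roots, so it preserves weak admissibility. Blowing up all nodes increases the minimum of $N_E+N_{E'}$ over the nodes. After finitely many such steps the resolution is $m$-separating, and Theorem \ref{main} applies.
\end{proof}

\end{document}
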